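\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem*{coroll}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Df}{Definition}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}

\begin{center}\large{\textbf{Canonical $p$-dimension of non-split reductive groups}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
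\end{center}

\textbf{Abstract.} Karpenko and Merkurjev computed the canonical $p$-dimension of split semisimple groups. We prove a formula valid for every reductive group over every field. It is expressed through the relative root system and a list of powers of $p$ attached to the anisotropic kernel. It follows that canonical $p$-dimension is additive on products, and that it equals the dimension of the group exactly when the group stays anisotropic over all finite extensions of degree prime to $p$. We obtain its value for all simply connected or adjoint groups at odd primes and, in characteristic not $2$, for all spinor groups of quadratic forms and all groups of type $F_4$.

\section*{Introduction}

We fix a prime $p$ and put $\FF=\mathbb{Z}/p\mathbb{Z}$. A variety is a separated scheme of finite type over a field, $\Ch$ stands for Chow groups with coefficients in $\FF$, and reductive groups are connected. The characteristic is arbitrary unless otherwise stated.

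Let $G$ be a reductive group over a field $k$. Its \emph{canonical $p$-dimension} $\cd_p(G)$ is the least integer $d$ with the following property (see \cite{Me}). If $E$ is a $G$-torsor over a field $F\supset k$ which is trivial over an extension $K/F$, then there are a finite extension $K'/K$ of degree prime to $p$ and a field $F\subset K_0\subset K'$, of transcendence degree at most $d$ over $F$, over which $E$ is trivial. Requiring $K'=K$ gives the canonical dimension $\cd(G)$. One has $\cd_p(G)\leq\cd(G)\leq\dim G$.

The problem of computing canonical dimension goes back to Berhuy and Reichstein \cite{BR}. For split semisimple groups, Karpenko and Merkurjev \cite{KM} expressed $\cd_p(G)$ in terms of the Chow ring of the variety of Borel subgroups and treated the classical types. Zainoulline \cite{Za} completed the list. Their method uses the fact that a torsor has the same splitting fields as a projective homogeneous variety, which is not available for a general non-split group. Results exist for particular families, such as tori \cite{Lo} and groups $\SL_1(A)$ with $A$ of prime degree, whose torsors are norm varieties \cite{KM2}. To our knowledge no general formula was known.

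A field is \emph{$p$-special} if all its finite extensions have $p$-power degree. Every field has a $p$-special closure, which is a union of finite extensions of degree prime to $p$ \cite[\S 101]{EKM}. Passing to it does not change $\cd_p(G)$ (lemma \ref{closure}). So let $k$ be $p$-special. Choose a maximal split torus $S$ of $G$, with character group $\widehat S$ and centralizer $L$, and a minimal parabolic subgroup $P=LU$ with unipotent radical $U$. We put
$$Q=SU,\qquad Z=G/Q,\qquad H=P/Q=L/S.$$
The group $H$ is anisotropic, and it is a closed subvariety of $Z$. The variety $Z$ is usually not complete, but its zero-cycle classes have a well defined degree modulo $p$ (section \ref{degrees}). A character $\chi\in\widehat S$ defines a line bundle $\LL_\chi=G\times^Q\mathbb{A}^1_\chi$ on $Z$. Hence the graded ring $R=\Sym(\widehat S)\otimes\FF$ acts on $\Ch(Z)$ by Chern classes.

\begin{Thm}\label{main}
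Let $G$ be a reductive group over a $p$-special field. Let $j(G)$ be the largest integer $j$ such that $\deg(a\cap y)\neq0$ for some $a\in R^j$ and $y\in\Ch_j(Z)$. Then
$$\cd_p(G)=\dim H+\dim U-j(G).$$
\end{Thm}

For split $G$ this is the formula of \cite{KM}. In general $j(G)$ is found by linear algebra, as follows. Let $\alpha$ be a simple relative root, let $m_\alpha$ and $m_{2\alpha}$ be the multiplicities of $\alpha$ and $2\alpha$, and put $m=m_\alpha+m_{2\alpha}$. Apply to $f\in\Sym(\widehat S)$ the substitution $\chi\mapsto\chi-\langle\chi,\alpha^\vee\rangle t$, write the result as $\sum f_it^i$, and set
$$\partial_\alpha f=2^{-m_{2\alpha}}\sum_{i\geq m}f_i\,\alpha^{i-m}.$$
This has integer coefficients, because $\alpha^\vee$ is divisible by $2$ when $2\alpha$ is a root. So $\partial_\alpha$ acts on $R$. For each $w$ in the relative Weyl group $W$, choose a reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_l}$. The operator $\partial_w=\partial_{\alpha_1}\cdots\partial_{\alpha_l}$ lowers degrees by an integer $m(w)$.

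Let $I_H\subset R$ be the homogeneous ideal of polynomials having degree zero on all cycles of $H$. We show in lemma \ref{heights} that $I_H=(x_1^{q_1},\dots,x_r^{q_r})$ for some basis $(x_i)$ of $R^1$ and some powers $q_i$ of $p$, which we call the \emph{heights}. Define operators $D^e$, for $e\in\mathbb{N}^r$, by $f(x+t)=\sum_eD^e(f)\,t^e$.

\begin{Thm}\label{algo}
The integer $j(G)$ is the largest value of $m(w)+|e|$, for $w\in W$ and $0\leq e_i<q_i$, such that the linear form $\partial_wD^e:R^{m(w)+|e|}\to\FF$ is not zero.
\end{Thm}

We have no closed formula for the heights of an arbitrary group, and our list of numerical values at $p=2$ is not complete. The heights needed for the values announced in the abstract are computed in section \ref{simple}. They play no role in the following statement.

\begin{coroll}
Let $G$ and $G'$ be reductive groups over an arbitrary field $k$.
\begin{enumerate}
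\item $\cd_p(G)=\dim G$ if and only if $G$ is anisotropic over every finite extension of degree prime to $p$. In particular $\cd(G)=\dim G$ for every compact real group.
\item $\cd_p(G\times G')=\cd_p(G)+\cd_p(G')$.
\item If $k$ is $p$-special, $k'/k$ is finite separable and $G''$ is reductive over $k'$, then $\cd_p(\mathrm{R}_{k'/k}G'')=[k':k]\cd_p(G'')$.
\end{enumerate}
\end{coroll}

The main point of theorem \ref{main} is the lower bound. We split a correspondence on a generic torsor into the part seen on the generic fibre and terms of positive codimension on one factor, which an extremal class cannot detect. This device appears in \cite{KM} and in the going down argument of \cite[Lemma 3]{DC}. The idea of discarding subvarieties without points of degree prime to $p$ is that of Vishik's isotropic Chow groups \cite{Vi}. Theorem \ref{algo} adapts the constructions of Bott--Samelson \cite{BS} and Demazure \cite{De}.

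\section{Degrees on non-complete varieties}\label{degrees}

We refer to \cite{Fu} for intersection theory, and to \cite[\S\S 18, 21]{Bo} and \cite[Exp.~XXVI]{SGA} for the structure of reductive groups. Recall that the rational points of a reductive group over an infinite field are dense. From now on $k$ is $p$-special, unless otherwise stated. Thus $k$ is infinite, and a closed point of a $k$-variety is either rational or of degree divisible by $p$.

\begin{Df}
A $k$-variety $Y$ is \emph{bounded} if $Y(k[[t]])=Y(k((t)))$.
\end{Df}

Complete varieties are bounded. If $Y$ is bounded, so are its closed subvarieties and its open subsets containing $Y(k)$. A Zariski locally trivial bundle with bounded base and fibre is bounded.

An anisotropic reductive group is bounded (see \cite{FG}). The map $Z\to G/P$ is trivial with fibre $H$ over the big cell, whose translates by $G(k)$ cover $G/P$. Therefore $Z$ is bounded.

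\begin{lemma}
If $Y$ is bounded, the degree of zero-cycles induces a map $\deg:\Ch_0(Y)\to\FF$.
\end{lemma}
\begin{proof}
Let $C\subset Y$ be an integral closed curve and $\overline C$ the regular projective model of $k(C)$. A rational point of $\overline C$ gives a $k((t))$-point of $C$, which extends to $k[[t]]$. So it lies in the normalization of $C$. The points of $\overline C$ outside the normalization thus have degree divisible by $p$, and principal divisors on $\overline C$ have degree zero.
\end{proof}

Let $\varphi:Y\to Z$ be a morphism, with $Y$ bounded of pure dimension $i$. For $f\in R^i$ we write $\langle f,Y\rangle=\deg(\varphi^*f\cap[Y])$, and we extend this linear form by zero to the other degrees.

Consider a monomial $a=\chi_1\cdots\chi_i\in R^i$. The morphism $Z\to G/P$ is affine, so the anticanonical bundle of $G/P$ pulls back to an ample bundle $\LL_\theta$. After adding to each $\chi_l$ a large multiple of $p\theta$, we may assume that $\LL_{\chi_l}$ is generated by a finite dimensional $G$-stable space of sections $V_l$. Put $V=\bigoplus V_l$ and
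$$I_Y=\{(y,s)\in Y\times V:\ s(\varphi(y))=0\}.$$
This is a vector subbundle of corank $i$ of $Y\times V$.

\begin{lemma}\label{incidence}
Assume that $Y$ is integral. Let $\delta$ be the degree of $I_Y\to V$, taken to be zero if this map is not dominant. Then $\langle a,Y\rangle=\delta$ in $\FF$.
\end{lemma}
\begin{proof}
The variety $I_Y$ is integral of dimension $\dim V$, so it is finite and flat of degree $\delta$ over a dense open subset $\Omega\subset V$. Its class in $\Ch(Y\times V)$ is $\varphi^*a\cap[Y\times V]$. Restricting to $Y\times\{s\}$ with $s\in\Omega(k)$, we see that $\varphi^*a\cap[Y]$ is the class of a finite scheme of degree $\delta$.
\end{proof}

\begin{lemma}\label{projection}
Assume that $Y$ is integral and let $Y'$ be the closure of $\varphi(Y)$.
\begin{enumerate}
\item If $\dim Y'<\dim Y$, then $\langle-,Y\rangle=0$. Otherwise $\langle-,Y\rangle=[k(Y):k(Y')]\,\langle-,Y'\rangle$.
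\item If $Y(k)$ is not dense in $Y$, then $\langle-,Y\rangle=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $I_Y\to V$ factors through $I_{Y'}$, and $I_Y=Y\times_{Y'}I_{Y'}$. So the first statement follows from lemma \ref{incidence}. For the second, let $Y''$ be the closure of $Y(k)$. The variety $I_{Y''}$ has dimension less than $\dim V$. Hence the fibre of $I_Y$ over a general $s\in V(k)$ has no rational point, and $p$ divides $\delta$.
\end{proof}

The group $Q$ is split solvable, so its torsors are Zariski locally trivial. Homotopy invariance and the localization sequence give the following standard fact.
\begin{itemize}
\item[$(\ast)$] For a $Q$-torsor $T\to Y$, the pull-back $\Ch(Y)\to\Ch(T)$ is surjective. Its kernel is the sum of the images of the operators $c_1(T\times^Q\mathbb{A}^1_\chi)$, for $\chi\in\widehat S$.
\end{itemize}

\section{Torsors and cycles on $G/Q$}

We put $n=\dim Z=\dim H+\dim U$ and $j=j(G)$. We fix a monomial $a\in R^j$ and an integral closed subvariety $y\subset Z$ of dimension $j$ with $\langle a,y\rangle\neq0$. The bundles $\LL_\chi$ are invariant under left translation by $G(k)$. They are also invariant under the right translations $gQ\mapsto glQ$ with $l\in L(k)$, since $L$ centralizes $S$.\\

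\textbf{The upper bound.} We first justify the reduction made in the introduction.

\begin{lemma}\label{closure}
If $k$ is a $p$-special closure of $k_0$ and $G_0$ is reductive over $k_0$, then $\cd_p(G_0)=\cd_p((G_0)_k)$.
\end{lemma}
\begin{proof}
By definition, $\cd_p$ does not increase under extension of the base field. Conversely, let $E$ be a $G_0$-torsor over $F$ which is trivial over $K$, and let $\widetilde K$ be a $p$-special closure of $K$. Every finite subextension of $k/k_0$ embeds in $\widetilde K$, in finitely many ways, so $k$ embeds in $\widetilde K$. Hence $E$ has a $\widetilde K$-point whose residue field has transcendence degree at most $\cd_p((G_0)_k)$ over $F$. This point is defined over a finite subextension of $\widetilde K/K$.
\end{proof}

\begin{lemma}\label{upper}
For every $G$-torsor $E$ over a field $F\supset k$, there is a quasi-projective $F$-variety $Y$ of dimension at most $n-j$ such that, for every extension $K/F$:
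\begin{enumerate}
\item if $Y(K)\neq\emptyset$, then $E_K$ is trivial;
\item if $E_K$ is trivial and $K$ is $p$-special, then $Y(K)\neq\emptyset$.
\end{enumerate}
Consequently $\cd_p(G)\leq n-j$.
\end{lemma}
\begin{proof}
Take $V$ for the monomial $a$ as in section \ref{degrees}. The $G$-stable variety $I_Z\subset Z\times V$ has dimension $n-j+\dim V$. By lemma \ref{incidence} there is a dense open subset $\Omega\subset V$ over which $I_y$ is finite flat of degree prime to $p$, and over which the fibres of $I_Z$ have dimension at most $n-j$. The last property persists over the open set $G\Omega$.

The twist of $V$ by $E$ is a vector space over the infinite field $F$, so the twist of $G\Omega$ has a rational point. Let $Y\subset E/Q$ be the fibre of the twist of $I_Z$ over this point. A $K$-point of $E/Q$ lifts to $E$, which proves the first property.

If $E_K$ is trivial, then $Y_K$ is the zero locus in $Z_K$ of some $s\in(G\Omega)(K)$. Since $G(K)$ is dense, we may translate $s$ into $\Omega$. Then $Y_K$ contains the fibre of $I_y$ over $s$, a finite scheme of degree prime to $p$. This proves the second property. For the last assertion, take a point of $Y$ over a $p$-special closure of a given splitting field, and let $K_0$ be its residue field.
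\end{proof}

\textbf{Correspondences on a generic torsor.} Embed $G$ in a general linear group $\GL$ and put $B=\GL/G$ and $\XX=\GL/Q$. The morphism $\XX\to B$ is smooth. For $v\in\GL(k)$, the map $z\mapsto vz$ identifies $Z$ with its fibre over $vG$. Given $\gamma\in\Ch^n(\XX\times_B\XX)$, we denote by $\gamma_v\in\Ch^n(Z\times Z)$ its restriction to this fibre. We denote by $\mu_v(\gamma)\in\FF$ the degree of the restriction of $\gamma_v$ to $\{Q\}\times Z$.

\begin{lemma}\label{key}
For every $\gamma\in\Ch^n(\XX\times_B\XX)$ and every $v\in\GL(k)$,
$$\deg\big(\gamma_v\cdot\pr_1^*a\cdot\pr_2^*[y]\big)=\mu_v(\gamma)\,\langle a,y\rangle.$$
\end{lemma}
\begin{proof}
Denote the left hand side by $\lambda(\gamma)$. The morphism
$$\pi:\GL\times Z\longrightarrow\XX\times_B\XX,\qquad(x,z)\longmapsto(xQ,xz)$$
is the pull-back along $\pr_1$ of the $Q$-torsor $\GL\to\XX$. As $\GL$ is open in an affine space, $\pi^*\gamma=[\GL]\times\zeta$ for some $\zeta\in\Ch_0(Z)$. Restricting to $\{v\}\times Z$ gives $\deg\zeta=\mu_v(\gamma)$.

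We claim that $\lambda$ vanishes on the kernel of $\pi^*$. If $\pi^*\gamma=0$, then by $(\ast)$ the class $\gamma_v$ is a sum of classes $\pr_1^*\chi\cdot\beta$ with $\chi\in R^1$. Hence $\lambda(\gamma)$ is a linear combination of numbers $\langle\chi a,Y\rangle$, where $Y\subset Z\times Z$ is integral and closed of dimension $j+1$ and maps to $Z$ by $\pr_1$. These vanish by lemma \ref{projection} and the maximality of $j$.

It now suffices to find, for each closed point $z$ of $Z$, one class $\gamma$ with $\pi^*\gamma=[\GL\times z]$ and $\lambda(\gamma)=\deg(z)\langle a,y\rangle$.

Suppose that $k'=k(z)$ is different from $k$. Applying $(\ast)$ over $k'$, we can take for $\gamma$ the push-forward of a class defined over $k'$. By the projection formula, $\lambda(\gamma)$ is the degree of a zero-cycle pushed forward from $(Z\times Z)_{k'}$. So $\lambda(\gamma)=0$, as required.

Suppose that $z$ is rational, so that $z=gQ$ with $g\in G(k)$. Let $U^-$ be the unipotent radical of the opposite parabolic subgroup. Then $G(k)=U(k)U^-(k)P(k)$ by \cite[Exp.~XXVI, Corollaire 5.2]{SGA}. Since $U$ and $U^-$ are affine spaces, $z$ is rationally equivalent to a point $lQ$ with $l\in L(k)$. Take for $\gamma$ the graph of the $B$-automorphism $xQ\mapsto xlQ$ of $\XX$. Then $\pi^*\gamma=[\GL\times lQ]$, and $\gamma_v$ is the graph of the right translation by $l$. This translation preserves $a$, whence $\lambda(\gamma)=\langle a,yl^{-1}\rangle=\langle a,y\rangle$.
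\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By lemma \ref{upper} it remains to exclude that $d=\cd_p(G)$ is less than $n-j$. Assume this is the case. Let $F=k(B)$, and let $E$ and $X=E/Q$ be the generic fibres of $\GL\to B$ and $\XX\to B$. The torsor $E$ is trivial over $K=F(E)$. So there is an integral closed subvariety $Y\subset X$ of dimension at most $d$ such that $Y_K$ has a closed point of degree prime to $p$.

The extension $K/F(X)$ is purely transcendental. Spreading this point out and specializing, we find a closed point of $Y_{F(X)}$ of degree $c$ prime to $p$. Let $\Gamma\subset\XX\times_B\XX$ be its closure and let $\mathcal{Y}\subset\XX$ be the closure of $Y$. Then $\pr_1:\Gamma\to\XX$ is generically finite of degree $c$, and $\pr_2(\Gamma)\subset\mathcal{Y}$.

Choose $v\in\GL(k)$ such that $\Gamma$ is finite flat over a neighbourhood of $vQ$, and such that the fibre $\mathcal{Y}_v\subset Z$ of $\mathcal{Y}$ over $vG$ has dimension at most $d$. Then $\mu_v([\Gamma])=c$. Since $d+j<n$ and $G$ acts transitively on $Z$, a general $G(k)$-translate of $y$ is disjoint from $\mathcal{Y}_v$. We replace $y$ by such a translate, which does not change $\langle a,y\rangle$. As $[\Gamma]_v$ is supported on $Z\times\mathcal{Y}_v$, its product with $\pr_2^*[y]$ is zero. Lemma \ref{key} gives $c\,\langle a,y\rangle=0$, a contradiction.
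\end{proof}

\begin{proof}[Proof of the Corollary]
We may assume that $k$ is $p$-special. If $G$ is anisotropic, then $Z=G$ and $R=\FF$. If it is not, then $\dim Z<\dim G$. This proves 1.

The group $G\times G'$ gives the variety $Z\times Z'$ and the ring $R\otimes R'$. External products show that $j(G\times G')\geq j(G)+j(G')$. Consider a homogeneous $f\otimes f'$ of larger degree, say with $\deg f>j(G)$. For every cycle $\zeta$, lemma \ref{projection} applied to $\pr_1$ shows that $f$ has degree zero on $f'\cap\zeta$. This proves 2.

For 3 we may assume that $k'/k$ is cyclic of degree $p$, since it is a tower of such extensions. Over $k'$, the group $\mathrm{R}_{k'/k}G''$ is the product of the $p$ conjugates of $G''$, so 2 gives the lower bound. A torsor under $\mathrm{R}_{k'/k}G''$ over $F$ is the Weil restriction of a $G''$-torsor over $F\otimes_kk'$. The Weil restriction of the variety given by lemma \ref{upper} again has the two properties of that lemma, and its dimension is at most $p\cd_p(G'')$.
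\end{proof}

\textbf{Cycles on the anisotropic kernel.} Let $Y\to Z$ be a morphism and $T=Y\times_ZG$ the induced $Q$-torsor. Let $C$ be a $Q$-variety with an equivariant morphism $\psi:C\to Z$. We put $Y\star C=T\times^QC$ and map it to $Z$ by $[(y',g),c]\mapsto g\psi(c)$. This variety is bounded if $Y$ and $C$ are.

Take for $C$ an integral closed subvariety $z$ of $H$. The group $Q$ fixes $z$ pointwise and acts on the fibres of $\LL_\chi|_z$ by $\chi$. So $Y\star z=Y\times z$, and $\LL_\chi$ pulls back to $\LL_\chi\boxtimes\LL_\chi$. Let $\Delta$ be the comultiplication of $R$ for which $R^1$ is primitive. Then
\begin{equation}\label{tau}
\langle f,Y\star z\rangle=\langle\tau_zf,Y\rangle,\qquad\text{where }\tau_z=(\mathrm{id}\otimes\langle-,z\rangle)\circ\Delta.
\end{equation}

\begin{lemma}\label{heights}
There are a basis $(x_i)$ of $R^1$ and powers $q_i$ of $p$ such that $I_H=(x_1^{q_1},\dots,x_r^{q_r})$. The operators $\tau_z$ span the same space as the operators $D^e$ with $0\leq e_i<q_i$.
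\end{lemma}
\begin{proof}
For $z,z'\subset H$, the variety $z'\star z$ maps into $H$. By \eqref{tau} and lemma \ref{projection}, the form $\langle-,z'\rangle\otimes\langle-,z\rangle$ vanishes on $\Delta(I_H)$. So $I_H$ is a Hopf ideal. It contains $R^i$ for $i>\dim H$.

The subspaces $\{x\in R^1:x^{p^s}\in I_H\}$ therefore form an increasing exhaustive filtration of $R^1$. Choose an adapted basis $(x_i)$, and let $q_i$ be the least power of $p$ with $x_i^{q_i}\in I_H$. The homogeneous primitive elements of $R/(x_i^{q_i})$ are the powers $x^{p^s}$ with $x\in R^1$. Hence $R/(x_i^{q_i})\to R/I_H$ is injective on primitive elements. A nonzero element of least degree of its kernel would be primitive, so this map is bijective. The forms $\langle-,z\rangle$ thus span the same space as the coefficients of the monomials $x^e$ with $e_i<q_i$, which gives the second statement.
\end{proof}

\textbf{Cycles of rank one.} Let $\alpha$ be a simple relative root. Let $U_\alpha$ be the root group with Lie algebra $\mathfrak{g}_\alpha\oplus\mathfrak{g}_{2\alpha}$, of dimension $m$, and let $n_\alpha\in G(k)$ represent $s_\alpha$. The map $\psi(u)=un_\alpha Q$ identifies $U_\alpha$ with a $Q$-orbit in $Z$. On this orbit $S$ acts by conjugation, and $U$ acts through its quotient $U_\alpha$ by left translations.

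The weights of $S$ grade $k[U_\alpha]$, which is a polynomial ring in $m_\alpha$ variables of degree $1$ and $m_{2\alpha}$ variables of degree $2$. Translations preserve the filtration by degree. So $Q$ acts on the weighted projective space $\PP=\operatorname{Proj}k[U_\alpha][t]$, where $t$ has degree $1$. Let $\PP_\infty$ be the divisor $t=0$. Let $C_\alpha\subset\PP$ be the domain of definition of the rational map $\psi:\PP\dashrightarrow Z$. It is stable under $Q$.

\begin{lemma}\label{rankone}
The open set $C_\alpha$ contains $\PP(k)$, and $\psi$ maps $C_\alpha\cap\PP_\infty$ into $H$. As a $Q$-linearized bundle, $\psi^*\LL_\chi$ is the restriction of the line bundle
$$\mathcal{M}_\chi=\mathcal{O}(-\langle\chi,\alpha^\vee\rangle\PP_\infty)\otimes s_\alpha(\chi)$$
on $\PP$. For every bounded equidimensional $Y\to Z$ one has $\langle f,Y\star C_\alpha\rangle=\langle\partial_\alpha f,Y\rangle$.
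\end{lemma}
\begin{proof}
Let $U_\alpha^\circ$ be the $S$-stable open set of those $u$ for which $un_\alpha\in U_{-\alpha}LU_\alpha$. By the Bruhat decomposition in relative rank one, its rational points are all the $u\neq1$ in $U_\alpha(k)$. On this set $\psi(u)=u^-(u)h(u)$, where $u^-:U_\alpha^\circ\to U_{-\alpha}$ is $S$-equivariant and $h:U_\alpha^\circ\to H$ is $S$-invariant. The torus $S$ acts on $U_{\pm\alpha}$ through $\alpha:S\to\mathbb{G}_m$. For this action of $\mathbb{G}_m$,
$$\psi([t:u])=\psi(t^{-1}\cdot u)=\big(t^{-1}\cdot u^-(u)\big)\,h(u).$$
The weights of $U_{-\alpha}$ are negative, so the right hand side is regular on $\mathbb{A}^1\times U_\alpha^\circ$, with value $h(u)$ at $t=0$. Being $\mathbb{G}_m$-invariant, it descends to an open subset of $\PP$. Every rational point of $\PP_\infty$ has the form $[0:u]$ with $1\neq u\in U_\alpha(k)$. This proves the first assertion.

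On the open orbit, $\psi^*\LL_\chi$ is the constant bundle with character $s_\alpha(\chi)$. As $\PP$ is normal and $\PP_\infty$ is irreducible, $\psi^*\LL_\chi=\mathcal{O}(b\PP_\infty)\otimes s_\alpha(\chi)$ for some integer $b$. At a general point of $\PP_\infty$, the torus $S$ acts by $-\alpha$ on the normal direction and by $\chi$ on $\psi^*\LL_\chi$. Thus $s_\alpha(\chi)-b\alpha=\chi$, that is $b=-\langle\chi,\alpha^\vee\rangle$. This is even if $m_{2\alpha}>0$, so $\mathcal{M}_\chi$ is invertible on all of $\PP$.

We now compute in $Q$-equivariant Chow groups \cite{EG}. The equivariant Chow ring of a point is $\Sym(\widehat S)$, which is torsion free, so we may use rational coefficients. Put $\eta=[\PP_\infty]+\alpha$. Then $c_1(\mathcal{M}_\chi)=\chi-\langle\chi,\alpha^\vee\rangle\eta$. It is enough to compute $S$-equivariantly. A coordinate of $U_\alpha$ of degree $\epsilon$ cuts out a divisor of class $\epsilon\eta$. These $m$ divisors meet only at the origin, transversally, and $\eta$ restricts to $\alpha$ there. Hence
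$$\int_\PP\eta^i=2^{-m_{2\alpha}}\alpha^{i-m}\quad(i\geq m),\qquad\int_\PP\eta^i=0\quad(i<m).$$
So the integral over $\PP$ of $f$, evaluated on the classes $c_1(\mathcal{M}_\chi)$, is $\partial_\alpha f$. The corresponding class on the bundle $T\times^Q\PP$ therefore pushes forward to $\partial_\alpha f\cap[Y]$. Finally, $Y\star C_\alpha$ is open in this bundle and contains all its rational points, so restricting to it does not change degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algo}]
For $w=s_{\alpha_1}\cdots s_{\alpha_l}$ put $n_w=n_{\alpha_1}\cdots n_{\alpha_l}$ and $Z_w=Pn_wP/Q$. By the relative Bruhat decomposition, the $P$-orbits $Z_w$ contain all the rational points of $Z$. Moreover $Z_w\simeq U_w\times H$, where $U_w=U\cap n_wU^-n_w^{-1}$ is an affine space of dimension $m(w)$. For an integral closed subvariety $z\subset H$, let $y_{w,z}$ be the closure of $U_w\times z$ in $Z$.

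We show that for every integral closed $Y\subset Z$, the form $\langle-,Y\rangle$ is a linear combination of the forms $\langle-,y_{w,z}\rangle$. By lemma \ref{projection} we may assume that $Y(k)$ is dense in $Y$. Then the generic point of $Y$ lies in some $Z_w$, and we use induction on $\dim Z_w$. By homotopy invariance and localization, $[Y]$ is a linear combination of the classes $[y_{w,z}]$ and of classes of integral subvarieties of $\overline{Z_w}\setminus Z_w$. Those without dense rational points contribute zero. Each of the others has its generic point in an orbit $Z_{w'}\subset\overline{Z_w}\setminus Z_w$, to which the induction hypothesis applies.

Since the expression of $w$ is reduced, multiplication gives an isomorphism from $\prod_iU_{\alpha_i}n_{\alpha_i}$ onto $U_wn_w$. Hence the iterated bundle
$$\{Q\}\star C_{\alpha_1}\star\cdots\star C_{\alpha_l}\star z$$
maps birationally to $y_{w,z}$. By lemmas \ref{projection} and \ref{rankone} and formula \eqref{tau}, $\langle f,y_{w,z}\rangle=\partial_w\tau_zf$ for $f$ of degree $m(w)+\dim z$. We conclude by lemma \ref{heights}.
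\end{proof}

\section{Canonical $p$-dimension of simple groups}\label{simple}

A simply connected or adjoint semisimple group is a product of Weil restrictions of absolutely simple groups. By the Corollary, applied over a $p$-special closure, it is enough to treat the latter.\\

\textbf{Classical groups.}

\begin{Prop}\label{typeA}
Let $A$ be a central simple algebra over any field, and let $d$ be the $p$-part of its index. Then $\cd_p(\SL_1(A))=d^2-1$.
\end{Prop}
\begin{proof}
Over a $p$-special closure, $A$ is Brauer equivalent to a division algebra $A_0$ of degree $d$. Torsors under $\SL_1(A)$ and $\SL_1(A_0)$ are classified by the same functor, namely scalars modulo reduced norms. The group $\SL_1(A_0)$ is anisotropic, so the Corollary applies.
\end{proof}

The adjoint case is covered by the known result on Severi--Brauer varieties (see \cite{KM}). A $\PGL_1(A)$-torsor has the same splitting fields as $A'\otimes A^{\mathrm{op}}$, for an algebra $A'$ of the same degree as $A$. Taking $A'$ generic gives $\cd_p(\PGL_1(A))=Nd-1$, where $N$ is the $p$-part of $\deg A$.

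\begin{Prop}\label{spin}
Let $q$ be a nondegenerate quadratic form of dimension at least $3$ and Witt index $r$ over any field of characteristic not $2$. Put $N=\dim q-r$, and let $2^s$ be the least power of $2$ with $2^s\geq N$. Then $\cd_2(\SO(q))=\binom N2$, and
$$\cd_2(\Spin(q))=\begin{cases}\binom N2&\text{if }r=0,\\[2pt]\binom N2-2^s+1&\text{if }r>0.\end{cases}$$
\end{Prop}
\begin{proof}
By Springer's theorem we may assume that the field is $2$-special. Let $q_0$ be the anisotropic part of $q$. For $\SO(q)$, the variety $Z$ is a connected component of the variety of isotropic flags $M_1\subset\cdots\subset M_r$ equipped with an isometry from $M_r^\perp/M_r$ to $q_0$. The graph of the induced map on $M_r^\perp$ is a Lagrangian $\Lambda$ of the hyperbolic form $q\perp-q_0$, which has dimension $2N$.

Let $\mathrm{OG}$ be the corresponding component of the variety of Lagrangians. Let $O\subset\mathrm{OG}$ be the open set where $\Lambda$ meets the space of $q_0$ trivially. It contains all rational points, since $q_0$ is anisotropic. On $O$, the bundle $\Lambda$ surjects onto the space of $q_0$ with kernel $M_r$, and $Z$ is the bundle of complete flags in $M_r$.

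By \cite[\S 86]{EKM}, the Chern classes of $\Lambda$ are even, and the ring $\Ch(\mathrm{OG})$ is generated by classes $e_1,\dots,e_{N-1}$. The square-free monomials in these classes form a basis, and $e_i^2=e_{2i}$, with $e_i=0$ for $i\geq N$. The last nonzero power of $e_1$ is therefore $e_1^{2^s-1}$. The surjection $\Ch(\mathrm{OG})\to\Ch(O)$ preserves degrees, so it is bijective by Poincar\'e duality. Thus
$$\Ch(Z)=\Ch(\mathrm{OG})\otimes C,$$
where $C$ is the Chow ring modulo $2$ of the variety of complete flags in $k^r$. The degree pairing on this ring is perfect, and $\dim Z=\binom N2+\binom r2$.

For $\SO(q)$, the image of $R$ is $C$, so $j=\binom r2$. For $\Spin(q)$, the case $r=0$ follows from the Corollary. If $r>0$, the kernel of $\Spin(q)\to\SO(q)$ lies in $S$, so $Z$ is unchanged. As $\Pic(\Spin(q))=0$, the map $R^1\to\Ch^1(Z)$ is onto by $(\ast)$. The image of $R$ is then $\FF[e_1]\otimes C$, and $j=2^s-1+\binom r2$.
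\end{proof}

\textbf{Exceptional groups.} The following bounds often determine the heights.

\begin{lemma}\label{bounds}
Let $\chi\in\widehat S$.
\begin{enumerate}
\item If $L$ has a representation of dimension $p^s$ on which $S$ acts by $\chi$, then $\chi^{p^s}\in I_H$.
\item Let $\alpha$ be a simple relative root such that $2\alpha$ is not a root and $\langle\chi,\alpha^\vee\rangle$ is prime to $p$. Then $\chi^{m_\alpha-1}\notin I_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case the sum of $p^s$ copies of $\LL_\chi$ is trivial on $H$, so its top Chern class vanishes. In the second case, by lemma \ref{rankone}, $C_\alpha\cap\PP_\infty$ is an open subset of $\PP^{m_\alpha-1}$ which contains all rational points and maps to $H$. The bundle $\LL_\chi$ pulls back to $\mathcal{O}(-\langle\chi,\alpha^\vee\rangle)$, and we apply lemma \ref{projection}.
\end{proof}

We use the classification of Tits indices over $p$-special fields \cite{DG}. For odd $p$, an absolutely simple group is of inner type $A$, or is listed in the table below, or is split with $p$ not a torsion prime. In the last case $\cd_p=0$ (see \cite{KM,Za}). The next result therefore completes the computation at odd primes.

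\begin{Prop}
Let $G$ be absolutely simple over a $p$-special field, of characteristic not $2$ if $p=2$. For the following primes and types, $\cd_p(G)$ has the values below. A dash means that the case does not occur.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$p$&type&split&isotropic, not split&anisotropic\\\hline
$2$&$G_2$&$3$&--&$14$\\
$2$&$F_4$&$3$&$29$&$52$\\
$3$&${}^3D_4$&--&$8$&$28$\\
$3$&$F_4$&$8$&--&$52$\\
$3$&$E_6$ simply connected&$8$&$28$&$78$\\
$3$&$E_6$ adjoint&$16$&$28$&$78$\\
$3$&$E_7$&$8$&$52$&--\\
$3$&$E_8$&$28$&$108$&$248$\\
$5$&$E_8$&$24$&--&$248$
\end{tabular}
\end{center}
\end{Prop}
\begin{proof}
The values for split groups are those of \cite{Za}, and the last column follows from the Corollary. By \cite{DG}, each remaining entry corresponds to a single Tits index.

Let $p=2$ and let $G$ be of type $F_4$. The relative root system is $BC_1$, with $m_\alpha=8$ and $m_{2\alpha}=7$, and $H=\SO(q_0)$ with $\dim q_0=7$. Since $f_i$ is divisible by $2^i$, we have $\partial_\alpha=0$ on $R$. The proof of proposition \ref{spin}, with $r=0$ and $N=7$, describes $\Ch(H)$. As $\Pic(L)=0$, the generator of $R^1$ maps to $e_1$, so its height is $8$. Thus $j=7$ and $\cd_2(G)=21+15-7=29$.

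Let $p=3$ and let $G$ be of type ${}^3D_4$, $E_6$ or $E_8$. The relative root system is $G_2$, and $\widehat S$ is its root lattice. Long roots have multiplicity $1$. Short roots have multiplicity $m=3$, $9$ or $27$ respectively, and $\dim H=2$, $16$ or $78$. Let $\alpha$ and $\beta$ be the short and the long simple root. Lemma \ref{bounds}, applied with the representations $\mathfrak{g}_\alpha$ and $\mathfrak{g}_\beta$ and the root $\alpha$, gives $I_H=(\alpha^m,\beta)$. So the operators $D^e$ to be considered are the divided derivatives of order $e<m$ with respect to $\alpha$.

We check that the ideal $J=(\alpha^{2m},\beta^2)$ is stable under all our operators. The operators $D^e$ are linear over $\FF[\alpha^{2m},\beta]$. The same holds for $\partial_\alpha$. Indeed $\partial_\alpha f$ depends only on $\sum f_it^i$ modulo $t^m(t-\alpha)$, and the substitution gives
$$\beta\mapsto\beta+3t=\beta,\qquad\alpha^{2m}\mapsto\alpha^{2m}+t^m(t-\alpha)^m.$$
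Finally $\partial_\beta=(s_\beta-1)/\beta$ is a twisted derivation. It kills $\beta^2$, and it sends $\alpha^{2m}$ to $((\alpha+\beta)^{2m}-\alpha^{2m})/\beta$, which is a multiple of $\beta^{m-1}$.

Since $J$ contains $R^i$ for $i>2m$ and no nonzero constant, $j\leq2m$. On the other hand $\binom{2m-1}{m-1}=1$ in $\FF$, so
$$\partial_\beta\partial_\alpha D^{m-1}(\beta\alpha^{2m-1})=\partial_\beta\partial_\alpha(\beta\alpha^m)=(-2)^{m+1}\neq0.$$
Hence $j=2m$. As $\dim U=3m+3$, we get $\cd_3(G)=\dim H+m+3$, that is $8$, $28$ or $108$.

Let $p=3$ and let $G$ be of type $E_7$. The relative root system is $A_1$, with $m_\alpha=27$, and $\dim H=78$. Here $R=\FF[\alpha]$ and $I_H=(\alpha^{27})$. As above, the ideal $(\alpha^{54})$ is stable and $\partial_\alpha D^{26}(\alpha^{53})\neq0$. Thus $j=53$ and $\cd_3(G)=78+27-53=52$.
\end{proof}

\end{document}
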